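# A short proof that analysis and synthesis sparsity coincide for α-shearlets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voigtlaender and Pein proved that finely sampled cone-adapted α-shearlet systems are Banach frames and atomic decompositions for the α-shearlet smoothness spaces. They deduced that analysis and synthesis sparsity coincide. We give a short, self-contained proof for all $\alpha\in[0,1]$, $p,q\in(0,\infty]$ and $s\in\mathbb R$, under weaker assumptions on the generators. The tools are Nikol'skii's inequality, Schur's test, Poisson summation and a Neumann series.

## 1. Introduction

A function is *analysis sparse* for a frame if its inner products with the frame elements lie in $\ell^p$. It is *synthesis sparse* if it has an expansion in the frame with coefficients in $\ell^p$. For general frames the two notions differ.

**Previous results.** Voigtlaender and Pein [VP, Theorem 5.13] proved that the notions agree for α-shearlet systems with sufficiently nice generators, which may be compactly supported. Both characterize membership in a smoothness space of the kind introduced in [LMN]. This follows from their Banach frame and atomic decomposition theorems [VP, Theorems 4.2, 4.3, 5.9, 5.10]. Their proof has three large ingredients:

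- the general theory in Voigtlaender's 179-page memoir [V];
- a verification that the shearlet covering fits this theory [VP, Appendix B];
- a matrix estimate [VP, Lemma 4.1], proved by a long case analysis over pairs of frequency cones [VP, Appendix C].

Romero, van Velthoven and Voigtlaender [RVV] later gave a simpler general theory, which even inverts the frame operator. It treats only $p,q\ge1$, uses auxiliary results from [V], and takes a matrix estimate of the above kind as a hypothesis. The range $p<1$ is essential for approximating cartoon-like images. The treatment of wave packets in [BV] again rests on [V]. Nielsen and Rasmussen [NR, RN] construct special compactly supported frames rather than treating prescribed generators. I know of no other proof of the full theorem.

**What is new.** We prove all five theorems of [VP] listed above, without using any result from these papers. Three observations shorten the argument.

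1. The transition matrix between two frequency tiles has norm $O(1+|\eta|)$, where $\eta$ is the point at which the generator's Fourier transform is evaluated. Its lower left entry measures the angle between the tiles. The matrix estimate thus reduces to counting lines in an angle, with no distinction between cones.
2. Raising the basic inequalities to one fixed power $r\le1$ reduces analysis and synthesis to the same positive kernel, for all $p\ge r$ at once.
3. Truncating the generators at frequency about $1/\delta$, where $\delta$ is the sampling step, gives an exact reproducing formula. The discarded part contributes an operator of norm $O(\delta^2)$.

Our hypotheses are also weaker. In the standard example, three vanishing moments and $C^9$ generators replace seven vanishing moments and $C^{19}$ generators (Section 7).

**Borrowed ideas.** Exact bandlimited expansions go back to [FJ, DGM]. Dividing by the generator's Fourier transform is a classical device, also used in [V]. Perturbation of bandlimited frames appears in [KP, NR, RN]. The convolution argument for $p<1$ is Peetre's; see [T, §1.5.1]. Angular counting is familiar from the theory of parabolic molecules [GK].

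## 2. Statement

Write $\langle x\rangle=1+|x|$, $x_+=\max(x,0)$ and $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. We use the convention $0^0=1$. Fix $\alpha\in[0,1]$.

**The spaces.** Let $I$ consist of $0$ and all $i=(n,m,\kappa,\iota)\in\mathbb N_0\times\mathbb Z\times\{\pm1\}\times\{0,1\}$ with $|m|\le\lceil2^{(1-\alpha)n}\rceil$. Put $w_0=1$, $T_0=\mathrm{Id}$, $Q_0=(-1,1)^2$. For $i\ne0$ put

$$
w_i=2^n,\qquad
T_i=\kappa\begin{pmatrix}0&1\\1&0\end{pmatrix}^{\iota}\begin{pmatrix}w_i&0\\ m w_i^\alpha&w_i^\alpha\end{pmatrix},\qquad
Q_i=\{\tfrac13<\xi_1<3,\ |\xi_2|<\xi_1\}.
$$

The tiles $T_iQ_i$ form a locally finite cover of $\mathbb R^2$. Each point lies in boundedly many tiles: given $\kappa,\iota$, there are at most four possible $n$, and for each at most two possible $m$.

Fix a *regular partition of unity*. This means that $\Phi_i\in C_c^\infty(T_iQ_i)$, $\sum_i\Phi_i=1$, and $\sup_i\|\Phi_i\circ T_i\|_{C^k}<\infty$ for every $k$.

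As in [VP], we work in $Z'=\mathcal F^{-1}\mathcal D'(\mathbb R^2)$, where convergence means distributional convergence of the Fourier transforms. For smooth $v$, the multiplier $v(D)f=\mathcal F^{-1}(v\hat f)$ is continuous on $Z'$. The α-shearlet smoothness space $X^{p,q}_s\subset Z'$, denoted $\mathscr S^{p,q}_{\alpha,s}$ in [VP], is defined by finiteness of

$$
\|f\|_{X^{p,q}_s}=\big\|\big(w_i^s\|\Phi_i(D)f\|_{p}\big)_{i\in I}\big\|_{\ell^q}.
$$

**The systems.** We treat both versions in [VP] together.

- For the usual two-cone system, $J\subset I$ consists of $0$ and the indices with $\kappa=1$, and $\Omega_j=\overline{Q_j}\cup(-\overline{Q_j})$.
- For the four-cone system, $J=I$ and $\Omega_j=\overline{Q_j}$.

Let $\varphi,\psi\in L^1(\mathbb R^2)$, and put $\gamma_0=\varphi$ and $\gamma_j=\psi$ for $j\neq0$. *We assume throughout that $\hat\gamma_j$ is smooth and has no zero on $\Omega_j$.* For $0<\delta\le1$, the α-shearlet system is

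$$
\gamma_{j,k}(x)=|\det T_j|^{1/2}\gamma_j(T_j^{\mathsf T}x-\delta k),\qquad j\in J,\ k\in\mathbb Z^2 .
$$

Its coefficient space is given by

$$
\|c\|_{C^{p,q}_s}=\big\|\big(w_j^s|\det T_j|^{1/2-1/p}\|(c_{j,k})_k\|_{\ell^p}\big)_{j\in J}\big\|_{\ell^q}.
$$

The analysis and synthesis operators are

$$
(\mathcal Af)_{j,k}=\sum_{i\in I}\int\Phi_i(D)f\cdot\overline{\gamma_{j,k}}\,dx,
\qquad
\mathcal Sc=\sum_{j\in J}\sum_{k\in\mathbb Z^2}c_{j,k}\gamma_{j,k}.
$$

If $f,\gamma_j\in L^2$, then $(\mathcal Af)_{j,k}$ is the usual inner product $\langle f,\gamma_{j,k}\rangle$.

**The hypotheses.** Fix $0<\tau\le r\le1$, real numbers $s_0\le s_1$, and an integer $N>2/r$. Put

$$
\sigma=N+2/r,\qquad \vartheta=(1+\alpha)(1/r-1).
$$

Call $(p,q,s)$ *admissible* if $p\in[r,\infty]$, $q\in[\tau,\infty]$ and $s\in[s_0,s_1]$.

A family $g=(g_j)_{j\in J}$ of smooth functions has **type $[a,b]$** if there are $H,K,L,M\ge0$ with

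$$
M>b+\tfrac1\tau,\qquad L>\sigma-a,\qquad \min(H,K)>\sigma-a+\tfrac{1-\alpha}\tau,\qquad K>\sigma+\tfrac1\tau, \tag{1}
$$

such that, for $|\beta|\le N$ and uniformly in $j\ne0$,

$$
|\partial^\beta g_0(\eta)|\lesssim\langle\eta\rangle^{-H},\qquad
|\partial^\beta g_j(\eta)|\lesssim\min(1,|\eta_1|)^{(M-\beta_1)_+}\langle\eta_1\rangle^{-L}\langle\eta_2\rangle^{-K}. \tag{2}
$$

**Theorem A.** *In each of the following statements, $(p,q,s)$ is any admissible triple. Neither $\delta_0>0$ nor the action of the one-sided inverse depends on the triple.*

*(i) (Banach frame.) Suppose $(\hat\gamma_j)$ has type $[s_0,s_1]$. Then $\mathcal A:X^{p,q}_s\to C^{p,q}_s$ is bounded for every $\delta\le1$. For $\delta\le\delta_0$ it has a bounded linear left inverse. Moreover, for such $\delta$, if $f$ lies in some admissible space and $\mathcal Af\in C^{p,q}_s$, then $f\in X^{p,q}_s$.*

*(ii) (Atomic decomposition.) Suppose $(\hat\gamma_j)$ has type $[\vartheta-s_1,\vartheta-s_0]$. Then $\mathcal S:C^{p,q}_s\to X^{p,q}_s$ is bounded for every $\delta\le1$. For $\delta\le\delta_0$ it has a bounded linear right inverse.*

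*The series defining $\mathcal A$ converges absolutely. In $\mathcal S$, the inner series converges absolutely in $L^1_{\rm loc}$ and the outer one unconditionally in $Z'$.*

**Theorem B.** *Let $p_0\in(0,1]$ and $s_*\ge0$. Assume both hypotheses of Theorem A with $r=\tau=p_0$, $s_0=0$ and $s_1=s_*+(1+\alpha)(1/p_0-1/2)$. Then there is $\delta_0>0$ such that the following holds for all $\delta\le\delta_0$, $p\in[p_0,2]$ and $s\in[0,s_*]$. The system $(\gamma_{j,k})$ is a frame for $L^2$, and*

$$
\begin{aligned}
X^{p,p}_{s+(1+\alpha)(1/p-1/2)}
&=\big\{f\in L^2:(w_j^s\langle f,\gamma_{j,k}\rangle)\in\ell^p\big\}\\
&=\Big\{\sum_{j,k}c_{j,k}\gamma_{j,k}:(w_j^sc_{j,k})\in\ell^p\Big\},
\end{aligned}
$$

*with unconditional convergence in $L^2$. This space embeds continuously in $L^2$. Its quasi-norm is equivalent to $\|(w_j^s\langle f,\gamma_{j,k}\rangle)\|_{\ell^p}$, and to the infimum of $\|(w_j^sc_{j,k})\|_{\ell^p}$ over all such expansions of $f$.*

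Section 7 checks that the assumptions of [VP] imply ours.

## 3. Classical tools

Abbreviate $X=X^{p,q}_s$. Unless stated otherwise, implicit constants depend only on the fixed data and on the exponents and constants in (1) and (2). They do not depend on $i,j,\delta$ or the admissible triple.

**Nikol'skii's inequality** ([T, §1.4.1] and a linear change of variables). If $T$ is invertible, $\operatorname{supp}\hat F\subset T[-8,8]^2$ and $0<u\le v\le\infty$, then

$$
\|F\|_v\le C_{u,v}|\det T|^{1/u-1/v}\|F\|_u. \tag{3}
$$

**Schur's test.** Suppose a nonnegative kernel on a product of two σ-finite measure spaces has integral at most $C$ in each variable. Then it defines an operator of norm at most $C$ between the corresponding $L^u$ spaces, for every $1\le u\le\infty$.

We record one consequence of (3). Suppose $f_n\in Z'$ and $\sum_n\|\Phi_i(D)f_n\|_p^\tau<\infty$ for each $i$. By (3), each series $\sum_n\Phi_i(D)f_n$ converges absolutely in $L^\infty$. The partition is locally finite, so $\sum_nf_n$ converges unconditionally in $Z'$. Since $\tau\le\min(1,p)$,

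$$
\Big\|\Phi_i(D)\sum_nf_n\Big\|_p^\tau\le\sum_n\|\Phi_i(D)f_n\|_p^\tau. \tag{4}
$$

The triangle inequality in $\ell^{q/\tau}$ then gives $\|\sum f_n\|_X^\tau\le\sum\|f_n\|_X^\tau$. In particular, if an operator $U$ on $X$ has norm at most $1/2$, then $\mathrm{Id}+U$ has the bounded inverse $f\mapsto\sum_{n\ge0}(-U)^nf$. This series converges both in $X$ and in $Z'$.

## 4. The matrix estimate

Enlarge the sets $Q_i$ to $P_0=[-4,4]^2$ and, for $i\ne0$, $P_i=\{\zeta\in P_0:|\zeta_1|\ge1/4\}$. For a pair of indices $i,j$ we always write

$$
B=T_j^{-1}T_i,\qquad \lambda=w_i/w_j\in2^{\mathbb Z},\qquad d_{ji}=\min_{\eta\in BP_i}\langle\eta_2\rangle .
$$

Note that $|\det B|=\lambda^{1+\alpha}$.

**Lemma 1.** *For every $\eta\in BP_i$,*

$$
|B_{11}|+|B_{12}|+|\eta_1|\lesssim\lambda\lesssim\langle\eta\rangle,\qquad
|B_{21}|\lesssim|\eta_2|+\lambda^\alpha,\qquad
\|B\|\lesssim\langle\eta\rangle .
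$$

*Proof.* Since $|m|\le2w_i^{1-\alpha}$, we have $\|T_i\|\lesssim w_i$, and likewise $\|T_j^{-1}\|\lesssim w_j^{-\alpha}$. The first row of $T_j^{-1}$ has length $1/w_j$, so the first row of $B$, and hence $\eta_1$, is $O(\lambda)$. The second column of $T_i$ has length $w_i^\alpha$, so $|B_{22}|\lesssim\lambda^\alpha$.

If $i=0$, then $\lambda\le1$ and $\|B\|\lesssim\lambda^\alpha$, and we are done. Otherwise write $\eta=B\zeta$ with $\zeta\in P_i$. Then

$$
w_i/4\le|T_i\zeta|=|T_j\eta|\lesssim w_j|\eta|,
\qquad
|B_{21}|\le4|\eta_2-B_{22}\zeta_2|\lesssim|\eta_2|+\lambda^\alpha .
$$

Since $\lambda^\alpha\le1+\lambda$, all four entries of $B$ are $O(\langle\eta\rangle)$. ∎

**Lemma 2.** *Fix $\lambda$, a number $R\ge1$, and one of the indices $i,j$. The number of choices of the other index with $d_{ji}\le R$ is $O(R/\lambda)$ if $\lambda\le1$, and $O(1+R\lambda^{-\alpha})$ if $\lambda>1$.*

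*Proof.* Let $\ell_i$ be the line spanned by the first column $T_ie_1$. The lines of a given scale $w$ have slopes $mw^{\alpha-1}\in[-2,2]$ relative to one of the two axes, with bounded multiplicity. Hence $O(1+\Delta w^{1-\alpha})$ of them lie within angle $\Delta$ of any given line.

By Cramer's rule and $|T_ie_1|\ge w_i$,

$$
|B_{21}|=w_j^{-1-\alpha}|\det(T_je_1,T_ie_1)|\ge w_iw_j^{-\alpha}\,|\sin\angle(\ell_i,\ell_j)| .
$$

By Lemma 1, $d_{ji}\le R$ therefore forces $\angle(\ell_i,\ell_j)\lesssim w_j^\alpha w_i^{-1}(R+\lambda^\alpha)$. This leaves $O(1+R\lambda^{-\alpha})$ choices of $i$ for fixed $j$, and $O(1+(R+\lambda^\alpha)/\lambda)$ choices of $j$ for fixed $i$. Both counts satisfy the stated bounds. ∎

For a family $g$, define

$$
E_{ji}=(1+\delta\|B\|)^{2/r}\,\|g_j\circ B\|_{C^N(P_i)},\qquad j\in J,\ i\in I.
$$

Call $g$ a **tail** if every $g_j$ vanishes on the disc $|\eta|<1/(4\delta)$.

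**Lemma 3.** *Let $g$ have type $[a,b]$. Uniformly in $t\in[a,b]$ and $\delta\le1$, the matrix $\big((\lambda^{-t}E_{ji})^\tau\big)$ has bounded row and column sums. If $g$ is also a tail, the same holds with $\delta^{-2/r}E_{ji}$ in place of $E_{ji}$.*

*Proof.* By the chain rule, a derivative of $g_j\circ B$ of order at most $N$ is bounded at $\zeta\in P_i$ by a constant times

$$
\max_{|\beta|\le N}\ (|B_{11}|+|B_{12}|)^{\beta_1}\|B\|^{\beta_2}|\partial^\beta g_j(\eta)|,\qquad\eta=B\zeta.
$$

Lemma 1 gives $|B_{11}|+|B_{12}|\lesssim\min(1,\lambda)\langle\eta\rangle$ and $\min(1,|\eta_1|)\lesssim\min(1,\lambda)$. It also shows that $\|B\|$ and $1+\delta\|B\|$ are $O(\langle\eta\rangle)$. Since $\beta_1+(M-\beta_1)_+\ge M$, we obtain $E_{ji}\lesssim E^*_{ji}$, where

$$
E^*_{0i}=\sup_{\eta\in BP_i}\langle\eta\rangle^{\sigma-H},\qquad
E^*_{ji}=\min(1,\lambda)^M\sup_{\eta\in BP_i}\langle\eta\rangle^\sigma\langle\eta_1\rangle^{-L}\langle\eta_2\rangle^{-K}\quad(j\ne0).
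$$

For a tail, only points with $\delta|\eta|\ge1/4$ contribute. At these points $1+\delta\|B\|\lesssim\delta\langle\eta\rangle$, so $E_{ji}\lesssim\delta^{2/r}E^*_{ji}$. It thus suffices to bound the row and column sums of $(\lambda^{-t}E^*_{ji})^\tau$.

*The row $j=0$.* Here $\langle\eta\rangle\asymp\lambda=w_i\ge1$, and there are $O(\lambda^{1-\alpha})$ indices $i$ for each $\lambda$. By (1), the whole row has sum at most a constant times

$$
\sum_{\lambda\ge1}\lambda^{\tau(\sigma-H-a)+1-\alpha}<\infty .
$$

We may therefore assume $j\neq0$. Fix one index and $\lambda$, and let $\sum'$ denote summation over the other index. We apply Lemma 2 with $R$ running through powers of two.

*If $\lambda\le1$,* then $\langle\eta_1\rangle\asymp1$, so $E^*_{ji}\lesssim\lambda^Md_{ji}^{\sigma-K}$. Since $\tau(K-\sigma)>1$,

$$
{\sum}'(\lambda^{-t}E^*_{ji})^\tau\lesssim\lambda^{\tau(M-b)}\sum_{R\ge1}R^{\tau(\sigma-K)}\frac R\lambda\lesssim\lambda^{\tau(M-b)-1}.
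$$

*If $\lambda>1$,* consider $\eta\in BP_i$. When $|\eta_2|\le|\eta_1|$, Lemma 1 gives $\langle\eta\rangle\asymp\langle\eta_1\rangle\asymp\lambda$. Otherwise it gives $\langle\eta\rangle\asymp\langle\eta_2\rangle\gtrsim\lambda+d_{ji}$. Hence

$$
E^*_{ji}\lesssim\lambda^{\sigma-L}d_{ji}^{-K}+(\lambda+d_{ji})^{\sigma-K},
$$

and so

$$
\begin{aligned}
{\sum}'(\lambda^{-t}E^*_{ji})^\tau
&\lesssim\lambda^{\tau(\sigma-L-a)}\sum_{R\ge1}R^{1-\tau K}+\lambda^{-\tau a}\sum_{R\ge\lambda}R^{\tau(\sigma-K)}R\lambda^{-\alpha}\\
&\lesssim\lambda^{\tau(\sigma-L-a)}+\lambda^{\tau(\sigma-K-a)+1-\alpha}.
\end{aligned}
$$

By (1), these bounds are summable over dyadic $\lambda\le1$ and $\lambda>1$, respectively. ∎

## 5. Boundedness of analysis and synthesis

Let $\mu_j$ be the measure giving mass $\delta^2/|\det T_j|$ to each point of the lattice $\Gamma_j=\delta T_j^{-\mathsf T}\mathbb Z^2$. Let $Y=Y^{p,q}_s$ be the space of families of functions $c_j:\Gamma_j\to\mathbb C$ with

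$$
\|c\|_Y=\big\|\big(w_j^s\|c_j\|_{L^p(\mu_j)}\big)_{j\in J}\big\|_{\ell^q}<\infty.
$$

Each $c_j$ is bounded, so $c_j\mu_j$ is a tempered measure. For a family $g$, define

$$
(A_gf)_j=\sum_{i\in I}g_j(T_j^{-1}D)\Phi_i(D)f\,\Big|_{\Gamma_j},\qquad
S_gc=\sum_{j\in J}g_j(T_j^{-1}D)(c_j\mu_j).
$$

These formulas do not involve $p,q,s$.

**Proposition 4.** *Let $0<\delta\le1$.*

*(a) If $g$ has type $[s_0,s_1]$, then $\|A_g\|_{X\to Y}\lesssim1$. The series over $i$ converges absolutely in $L^\infty(\mathbb R^2)$.*

*(b) If $g$ has type $[\vartheta-s_1,\vartheta-s_0]$, then $\|S_g\|_{Y\to X}\lesssim\delta^{2-2/r}$. The series over $j$ converges unconditionally in $Z'$.*

*In either case, the bound improves by the factor $\delta^{2/r}$ if $g$ is a tail.*

*Proof.* **The common kernel.** Fix $i,j$, and put $\Theta=\|g_j\circ B\|_{C^N(P_i)}$. Let $\rho$ be smooth and supported in $P_i$, with $\|\rho\|_{C^N}\lesssim1$. Define a Schwartz function $G$ by $\hat G(\xi)=g_j(T_j^{-1}\xi)\rho(T_i^{-1}\xi)$. Substituting $\xi=T_i\zeta$ and integrating by parts gives $|G(x)|\lesssim\Theta|\det T_i|\langle T_i^{\mathsf T}x\rangle^{-N}$. Equivalently,

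$$
|G|^r\lesssim\Theta^r|\det T_i|^{r-1}\omega,\qquad\text{where}\quad\omega(x)=|\det T_i|\langle T_i^{\mathsf T}x\rangle^{-Nr}. \tag{5}
$$

The function $\omega$ is even, and we claim that

$$
\int\omega\,dx\lesssim1,\qquad \sup_x\int\omega(x-y)\,d\mu_j(y)\lesssim(1+\delta\|B\|)^2. \tag{6}
$$

The first bound holds because $Nr>2$. The second integral equals

$$
\delta^2|\det B|\sum_{k\in\mathbb Z^2}\langle T_i^{\mathsf T}x-\delta B^{\mathsf T}k\rangle^{-Nr}.
$$

The cells $\delta B^{\mathsf T}(k+[0,1)^2)$ are disjoint, with area $\delta^2|\det B|$ and diameter $O(\delta\|B\|)$. Those whose vertex $\delta B^{\mathsf T}k$ lies in a given unit square therefore have total area $O((1+\delta\|B\|)^2)$. Summing over unit squares proves (6).

**(a)** Choose $\rho=1$ on $Q_i$ and let $F=\Phi_i(D)f$, so that $g_j(T_j^{-1}D)F=G*F$. The function $y\mapsto G(x-y)F(y)$ has Fourier support in $T_i[-8,8]^2$. Apply (3) to it with exponents $r$ and $1$, and then use (5):

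$$
|G*F(x)|^r\lesssim|\det T_i|^{1-r}\int|G(x-y)F(y)|^rdy\lesssim\Theta^r\int\omega(x-y)|F(y)|^rdy.
$$

By (6) and Schur's test with exponent $p/r$,

$$
\|G*F\|_{L^p(\mu_j)}\lesssim E_{ji}\|F\|_p. \tag{7}
$$

The same estimate holds for every translate of $F$, and $\mu_j$ has an atom at $0$. So (7) also bounds $\|G*F\|_\infty$, up to a factor independent of $i$. Lemma 3 with $t=s$ shows that $\sum_i(E_{ji}\|\Phi_i(D)f\|_p)^\tau<\infty$, which gives the asserted convergence. Moreover, (7) yields

$$
\big(w_j^s\|(A_gf)_j\|_{L^p(\mu_j)}\big)^\tau\lesssim\sum_i(\lambda^{-s}E_{ji})^\tau\big(w_i^s\|\Phi_i(D)f\|_p\big)^\tau .
$$

Now apply Lemma 3 and Schur's test on $\ell^{q/\tau}$.

**(b)** Choose $\rho=\Phi_i\circ T_i$, so that $\Phi_i(D)g_j(T_j^{-1}D)(c_j\mu_j)=G*(c_j\mu_j)$. From $|\sum z_k|^r\le\sum|z_k|^r$ and (5) we get

$$
|G*(c_j\mu_j)(x)|^r\lesssim\Theta^r(\delta^2|\det B|)^{r-1}\int\omega(x-y)|c_j(y)|^r\,d\mu_j(y).
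$$

By (6) and Schur's test with exponent $p/r$,

$$
\|G*(c_j\mu_j)\|_p\lesssim\delta^{2-2/r}\lambda^{-\vartheta}E_{ji}\|c_j\|_{L^p(\mu_j)}.
$$

By Lemma 3 with $t=\vartheta-s$, the $\tau$-th powers of these quantities are summable over $j$. Section 3 therefore gives the convergence of $S_gc$, and (4) gives

$$
\big(w_i^s\|\Phi_i(D)S_gc\|_p\big)^\tau\lesssim\delta^{\tau(2-2/r)}\sum_j(\lambda^{s-\vartheta}E_{ji})^\tau\big(w_j^s\|c_j\|_{L^p(\mu_j)}\big)^\tau .
$$

Apply Lemma 3 and Schur's test on $\ell^{q/\tau}$ again.

In both parts, the improvement for tails is the last assertion of Lemma 3. ∎

## 6. Proofs of the theorems

### Proof of Theorem A

Identify $c\in Y$ with the sequence $c_{j,k}=|\det T_j|^{-1/2}c_j(\delta T_j^{-\mathsf T}k)$. Then $\|c\|_Y=\delta^{2/p}\|c\|_{C^{p,q}_s}$. The multiplier $\hat\gamma_j(T_j^{-1}D)$ is convolution with $|\det T_j|\,\gamma_j\circ T_j^{\mathsf T}$. Hence

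$$
\mathcal A=A_g\ \text{ for }g_j=\overline{\hat\gamma_j},\qquad\qquad
\delta^2\mathcal S=S_g\ \text{ for }g_j=\hat\gamma_j .
$$

The inner series in $\mathcal S$ converges absolutely in $L^1_{\rm loc}$, and as a tempered distribution, because $\gamma_j\in L^1$ and $c_j$ is bounded. Use the first choice of $g$ for (i) and the second for (ii). Boundedness and the remaining convergence statements follow from Proposition 4. It remains to construct the inverses.

**A bandlimited dual family.** Put $\Psi_j=\Phi_j$, except that in the two-cone case with $j\ne0$ we put $\Psi_j=\Phi_j+\Phi_{j'}$, where $j'$ is $j$ with the sign $\kappa$ reversed. Then $\sum_{j\in J}\Psi_j=1$, and $\Psi_j\circ T_j$ is supported in $\Omega_j$. Define

$$
h_j=(\Psi_j\circ T_j)/g_j,
$$

extended by zero outside $\Omega_j$. There are only two different pairs $(g_j,\Omega_j)$, and $g_j$ has no zero on the compact set $\Omega_j$. So the $h_j$ are smooth and uniformly bounded in $C^N$. They are supported in $[-3,3]^2$, and for $j\ne0$ they vanish where $|\eta_1|<1/3$. Thus $h$ has every type. It does not depend on $\delta$.

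**An exact formula.** Fix $\chi\in C_c^\infty((-\frac12,\frac12)^2)$ with $\chi=1$ on $[-\frac14,\frac14]^2$. For $\delta\le1/12$, split

$$
g=g^\flat+g^\sharp,\qquad g_j^\flat=\chi(\delta\,\cdot)\,g_j .
$$

By Leibniz's rule, both families satisfy (2) with the same exponents as $g$, uniformly in $\delta$. The family $g^\sharp$ is a tail, and $g^\flat_jh_j=\Psi_j\circ T_j$.

Let $(u,v)$ be $(h,g^\flat)$ in case (i) and $(g^\flat,h)$ in case (ii). All $u_j$ and $v_j$ are supported in the square $W=\delta^{-1}(-\frac12,\frac12)^2$. For $f\in X$, the function $F_j=v_j(T_j^{-1}D)f$ has Fourier support in $T_jW$, and $(A_vf)_j=F_j|_{\Gamma_j}$. By Poisson summation,

$$
\widehat{F_j\mu_j}=\sum_{l\in\mathbb Z^2}\hat F_j(\,\cdot-\delta^{-1}T_jl).
$$

The terms with $l\ne0$ are supported outside $T_jW$, so multiplication by $u_j\circ T_j^{-1}$ removes them. Therefore

$$
S_uA_vf=\sum_j(u_jv_j)(T_j^{-1}D)f=\sum_j\Psi_j(D)f=f .
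$$

**The error.** It follows that

$$
\begin{aligned}
\text{(i)}\quad S_hA_g&=\mathrm{Id}+U,\qquad U=S_hA_{g^\sharp};\\
\text{(ii)}\quad S_gA_h&=\mathrm{Id}+U,\qquad U=S_{g^\sharp}A_h .
\end{aligned}
$$

In both cases Proposition 4 gives

$$
\|U\|_{X\to X}\lesssim\delta^{2-2/r}\cdot\delta^{2/r}=\delta^2,
$$

uniformly over admissible triples. Choose $\delta_0\le1/12$ so that $\|U\|\le1/2$ for $\delta\le\delta_0$. Then $(\mathrm{Id}+U)^{-1}S_h$ is a bounded left inverse of $A_g$ in case (i), and $A_h(\mathrm{Id}+U)^{-1}$ is a bounded right inverse of $S_g$ in case (ii).

The Neumann series converges in $Z'$, and its terms are given by formulas not involving $p,q,s$. So the action of these inverses does not depend on the triple.

Finally, in case (i), suppose that $f$ lies in some admissible space and $A_gf\in Y^{p,q}_s$. Then $f=(\mathrm{Id}+U)^{-1}S_hA_gf\in X^{p,q}_s$. ∎

### Proof of Theorem B

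Bounded overlap gives $\sum_i|\Phi_i|^2\asymp1$, so $X^{2,2}_0=L^2$ by Plancherel's theorem. Also $C^{2,2}_0=\ell^2$. Type $[0,s_1]$ forces $H,K,L>\sigma>1$, so $\varphi,\psi\in L^2$. Thus $\mathcal Af=(\langle f,\gamma_{j,k}\rangle)$ for $f\in L^2$.

Take the smaller of the two thresholds in Theorem A. The triple $(2,2,0)$ is admissible, so the system is a frame for $L^2$ and $\mathcal S:\ell^2\to L^2$ is bounded. In particular, $\mathcal Sc$ converges unconditionally in $L^2$ for $c\in\ell^2$.

Put $s'=s+(1+\alpha)(1/p-1/2)$. The triple $(p,p,s')$ is admissible. Since $|\det T_j|=w_j^{1+\alpha}$,

$$
\|c\|_{C^{p,p}_{s'}}=\|(w_j^sc_{j,k})\|_{\ell^p}\ge\|c\|_{\ell^2}.
$$

By Theorem A(ii), $X^{p,p}_{s'}=\mathcal S(C^{p,p}_{s'})$, and its quasi-norm is equivalent to the stated infimum. This gives the synthesis description and the embedding in $L^2$. By Theorem A(i), $\|f\|_{X^{p,p}_{s'}}\asymp\|\mathcal Af\|_{C^{p,p}_{s'}}$, and every $f\in L^2=X^{2,2}_0$ with $\mathcal Af\in C^{p,p}_{s'}$ belongs to $X^{p,p}_{s'}$. This gives the analysis description. As in [VP], the constants in these equivalences may depend on $\delta$. ∎

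## 7. Comparison with the statements in [VP]

Given the parameters $\varepsilon,p_0,q_0\in(0,1]$ of [VP], take

$$
r=p_0,\qquad\tau=\min(p_0,q_0),\qquad N=\lceil(2+\varepsilon)/p_0\rceil .
$$

Every triple considered there is then admissible. Integrability of $\gamma_j$, smoothness of $\hat\gamma_j$ and nonvanishing on $\Omega_j$ are all assumed in [VP]. Only the types need checking.

**Banach frames.** Theorems 4.2 and 5.9 of [VP] assume (2), with the larger exponent $M$ in place of $(M-\beta_1)_+$, for

$$
\begin{aligned}
M&=\varepsilon+\tfrac1\tau+(s_1)_+,&
H&=1+\big(\varepsilon+\sigma-s_0+\tfrac{1-\alpha}\tau\big)_+,\\
L&=1+\big(\varepsilon+(1+\alpha)\sigma-s_0\big)_+,&
K&=1+\varepsilon+\max\big\{2\sigma-s_0+\tfrac{1-\alpha}\tau,\ \sigma+\tfrac2\tau\big\}.
\end{aligned}
$$

These satisfy (1) for $[a,b]=[s_0,s_1]$.

**Atomic decompositions.** Put $[a,b]=[\vartheta-s_1,\vartheta-s_0]$. Let $\sigma'=\sigma$ if $p_0<1$, and $\sigma'=3=\sigma-2$ if $p_0=1$. Theorems 4.3 and 5.10 of [VP] assume, for $|\beta|\le N$,

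$$
|\partial^\beta\hat\varphi(\eta)|\lesssim\langle\eta\rangle^{-\Lambda_0},\qquad
|\partial^\beta\hat\psi(\eta)|\lesssim\min\{|\eta_1|^{\Lambda_1},\langle\eta_1\rangle^{-\Lambda_2}\}\langle\eta_2\rangle^{-\Lambda_3}\langle\eta\rangle^{-3-\varepsilon}.
$$

In our notation their exponents are

$$
\begin{aligned}
\Lambda_0&=3+2\varepsilon+\max\big\{2,\ \sigma'-a+\tfrac{1-\alpha}\tau\big\},&
\Lambda_1&=\varepsilon+\tfrac1\tau+b_+,\\
\Lambda_2&=\varepsilon+\max\{2,\ (1+\alpha)\sigma'-a\},&
\Lambda_3&=\varepsilon+\max\big\{2\sigma'-a+\tfrac{1-\alpha}\tau,\ \sigma'+\tfrac2\tau\big\}.
\end{aligned}
$$

Since $\langle\eta\rangle^{-3}\le\langle\eta_1\rangle^{-2}\langle\eta_2\rangle^{-1}$, condition (2) holds with $(H,M,L,K)=(\Lambda_0,\Lambda_1,\Lambda_2+2,\Lambda_3+1)$. Condition (1) follows from $\sigma'\ge\sigma-2$, $2\sigma'\ge\sigma$ and $1/\tau\ge1$.

**Conventions.** The analysis operator in [VP] is written with convolutions. This amounts to replacing $\gamma_j$ by $\overline{\gamma_j(-\,\cdot)}$, which conjugates $\hat\gamma_j$ and preserves our hypotheses. In the two-cone case, [VP] groups opposite tiles in the series defining $\mathcal A$, which is harmless by absolute convergence.

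The standard facts behind the definition of $X$ also follow from our arguments. By Lemma 1, $\|T_j^{-1}T_i\|\lesssim1$ for intersecting tiles, so the usual normalization of bump functions produces a regular partition of unity. Theorem A(ii), applied to any bandlimited generators with $\hat\psi=0$ near the axis $\eta_1=0$, describes $X$ without reference to the partition. Hence $X$ does not depend on that choice.

Thus Theorem A contains Theorems 4.2, 4.3, 5.9 and 5.10 of [VP], and Theorem B contains their Theorem 5.13.

**Example.** The approximation of $C^2$ cartoon-like functions in [VP] uses the atomic decomposition with $\alpha=\frac12$, $r=\tau=\frac23$ and $[s_0,s_1]=[0,\frac32]$. With $N=4$ we have $\sigma=7$ and $[a,b]=[-\frac34,\frac34]$. Condition (1) becomes

$$
M>\tfrac94,\qquad L>\tfrac{31}4,\qquad H,K>\tfrac{17}2 .
$$

Besides nonvanishing, it therefore suffices to take $\varphi\in C_c^9$ and $\psi=\psi_1\otimes\psi_2$, where $\psi_1\in C_c^8$ has three vanishing moments and $\psi_2\in C_c^9$. The corresponding requirements in [VP, Remark 6.4] are $C_c^{12}$, $C_c^{15}$ with seven vanishing moments, and $C_c^{19}$. We do not claim that (1) is optimal.

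## References

[BV] D. Bytchenkoff and F. Voigtlaender, *Design and properties of wave packet smoothness spaces*, J. Math. Pures Appl. 133 (2020); arXiv:1904.10687.

[DGM] I. Daubechies, A. Grossmann and Y. Meyer, *Painless nonorthogonal expansions*, J. Math. Phys. 27 (1986), 1271–1283.

[FJ] M. Frazier and B. Jawerth, *Decomposition of Besov spaces*, Indiana Univ. Math. J. 34 (1985), 777–799.

[GK] P. Grohs and G. Kutyniok, *Parabolic molecules*, Found. Comput. Math. 14 (2014), 299–337.

[KP] G. Kyriazis and P. Petrushev, *On the construction of frames for Triebel–Lizorkin and Besov spaces*, Proc. Amer. Math. Soc. 134 (2006), 1759–1770.

[LMN] D. Labate, L. Mantovani and P. Negi, *Shearlet smoothness spaces*, J. Fourier Anal. Appl. 19 (2013), 577–611.

[NR] M. Nielsen and K. N. Rasmussen, *Compactly supported frames for decomposition spaces*, J. Fourier Anal. Appl. 18 (2012), 87–117.

[RN] K. N. Rasmussen and M. Nielsen, *Compactly supported curvelet-type systems*, J. Funct. Spaces Appl. (2012), Article ID 876315.

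[RVV] J. L. Romero, J. T. van Velthoven and F. Voigtlaender, *Invertibility of frame operators on Besov-type decomposition spaces*, J. Geom. Anal. 32 (2022); arXiv:1905.04934.

[T] H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.

[V] F. Voigtlaender, *Structured, compactly supported Banach frame decompositions of decomposition spaces*, Dissertationes Math. 575 (2022), 1–179; arXiv:1612.08772.

[VP] F. Voigtlaender and A. Pein, *Analysis vs. synthesis sparsity for α-shearlets*, arXiv:1702.03559 (2017).
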